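\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ns}{\mathrm{ns}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\dff}{\textrm{-}\mathrm{ff}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Near-sunflowers and focal families beyond the projection bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon and Holzman bounded the number of vectors of length $n$ containing no focal family of size $r$, and predicted that their bound is not tight for binary vectors. We confirm this for every $r \ge 4$, over every fixed alphabet. For the problem of S\'os on binary vectors every four of which are split evenly by some coordinate, we improve both known exponents: the maximum lies between $2^{0.255n}$ and $2^{0.632n}$. We also show that, for $r=4$ and for all large $r$, exponentially fewer sets are needed to force a near-sunflower than to force a sunflower.
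\end{abstract}

\section{Introduction} \label{sec:introduction}

A \emph{sunflower} of size $r$ consists of $r$ distinct sets such that each element lies in $0$, $1$ or $r$ of them. The two classical questions about sunflowers ask how large a family without one can be. Erd\H{o}s and Rado~\cite{ER} conjectured a bound of $C^k$ for families of $k$-element sets, and Erd\H{o}s and Szemer\'edi~\cite{ES} conjectured a bound of $c^n$, with $c<2$, for families of subsets of $[n]$. In both cases the constant may depend on $r$.

Buci\'c, He and Lee~\cite{BHL} recently proved the second conjecture for all $r$, and Costa and Della Fiore~\cite{CDF} give the base $2-2/(er^2)$. According to~\cite{CDF}, a proof of the first conjecture has appeared in a preprint by OpenAI. We have not seen that preprint, and none of these results is used below.

This paper concerns two related configurations, introduced by Alon and Holzman~\cite{AH}. We identify subsets of $[n]$ with vectors in $\{0,1\}^n$.

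\begin{definition}
A \emph{near-sunflower} of size $r$ consists of $r$ distinct sets such that each element lies in $0$, $1$, $r-1$ or $r$ of them. Distinct vectors $x^{(0)},\ldots,x^{(r-1)}$ form a \emph{focal family} of size $r$, with focus $x^{(0)}$, if in each coordinate at most one of $x^{(1)},\ldots,x^{(r-1)}$ differs from $x^{(0)}$.
\end{definition}

Let $g^{\ns}_r(n)$ and $g^{\ff}_r(n)$ be the largest cardinalities of subsets of $\{0,1\}^n$ with no near-sunflower, respectively no focal family, of size $r$. By considering projections onto fixed sets of coordinates, Alon and Holzman showed that
\begin{equation} \label{eq:AH}
g^{\ns}_r(n) \le g^{\ff}_r(n) \le (r-1)\, 2^{\lceil \frac{(r-2)n}{r-1} \rceil}.
\end{equation}
The analogous bound is essentially tight over alphabets of prime power size $q \ge n$. They expressed the belief that it is not tight for binary vectors, and supported this with a better bound for linear codes. Our main result confirms their belief for all $r \ge 4$, without assuming linearity.

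\begin{theorem} \label{thm:main}
The following bounds hold.
\begin{itemize}
\item[(a)] For all large $n$ we have $2^{0.255n} \le g^{\ns}_4(n) \le g^{\ff}_4(n) \le 2^{0.632n}$.
\item[(b)] For every fixed $r \ge 4$ we have $g^{\ff}_r(n) = O\bigl(2^{(\frac{r-2}{r-1} - 4^{-r})n}\bigr)$.
\item[(c)] For every sufficiently large $r$ and all $n \ge n_0(r)$ we have $g^{\ff}_r(n) \le 2^{(1-\frac{1.13}{r})n}$.
\end{itemize}
\end{theorem}

The problem of estimating $g^{\ns}_4(n)$ goes back to S\'os. Alon, K\"orner and Monti~\cite{AKM} obtained a lower bound of order $(8/5)^{n/3} \approx 2^{0.226n}$ and an upper bound of about $2^{0.773n}$, and \eqref{eq:AH} lowered the latter to $O(2^{2n/3})$. To our knowledge, part~(a) is the first improvement of the lower bound since~\cite{AKM}, and of the upper bound since~\cite{AH}.

For linear codes, the argument in~\cite{AH} finds a short codeword and then works away from its support. In a general family each vector has its own nearest neighbor, so the coordinates to be avoided vary from vector to vector. Our main observation is that the sphere argument of Elias and Bassalygo~\cite{Bas} makes half of these coordinates common to many vectors. The other half can then be avoided at a small enough cost.

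These results fall short of a full solution. We do not determine the growth rate of $g^{\ns}_r(n)$ or $g^{\ff}_r(n)$ for any $r$, our method gives nothing for $r=3$, and we obtain no new upper bound for sunflowers themselves.

Part~(a) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:q} proves part~(b) over an arbitrary fixed alphabet, and Section~\ref{sec:large} proves part~(c). In Section~\ref{sec:sunflowers} we construct sunflower-free families that exceed our upper bounds for near-sunflowers. In Section~\ref{sec:k} we improve the bound of~\cite{AH} for uniform families with pairwise intersecting symmetric differences.

Throughout, $\log$ is to base $2$ and $h(p) = -p\log p-(1-p)\log(1-p)$. We use the standard estimate $\binom{m}{t} = 2^{h(t/m)m + O(\log m)}$.

\section{Proof of Theorem~\ref{thm:main}(a)} \label{sec:proof}

Let $\FF \subseteq [q]^n$ and $x \in \FF$. A \emph{petal} of $x$ is a set of the form $\{i : x_i \ne y_i\}$ with $y \in \FF \setminus \{x\}$. Petals are non-empty, and $x$ is the focus of a focal family of size $r$ in $\FF$ if and only if it has $r-1$ pairwise disjoint petals. For $W \subseteq [n]$, we say that $x$ has \emph{type} $(j,W,s)$ if it has $j$ pairwise disjoint petals whose union contains at most $s$ elements of $W$.

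Each upper bound in Theorem~\ref{thm:main} ends with the following lemma. Its case $j=s=0$ is essentially \eqref{eq:AH}, and the averaging in its proof follows the treatment of one-sided focal families in~\cite{AH}.

\begin{lemma} \label{lem:erase}
Let $j \ge 0$ and $\ell \ge 1$, and suppose that $\FF \subseteq [q]^n$ contains no focal family of size $j+\ell+1$. Let $|W|=m$, and let $\GG \subseteq \FF$ consist of vectors of type $(j,W,s)$. Then for every integer $u \ge 0$ with $\ell u \le m-s$,
\[ |\GG| \le \ell\, q^{n-u} \binom{m}{u} \Big/ \binom{m-s}{u}. \]
\end{lemma}

\begin{proof}
Say that a $u$-element set $U \subseteq W$ \emph{isolates} $x$ if it contains no petal of $x$. The vectors isolated by a given $U$ have distinct projections on $[n] \setminus U$, so there are at most $q^{n-u}$ of them.

Given $x \in \GG$, choose $V \subseteq W$ of size $m-s$ avoiding the $j$ petals in the definition of its type. Among any $\ell$ pairwise disjoint $u$-element subsets of $V$, at least one isolates $x$, since otherwise $x$ would have $j+\ell$ pairwise disjoint petals. Choosing these $\ell$ sets uniformly at random, we see that at least $\frac{1}{\ell}\binom{m-s}{u}$ sets isolate $x$. The lemma follows by counting the pairs $(x,U)$ in two ways.
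\end{proof}

\paragraph{The upper bound.}
The first petal is supplied by the next lemma. Binary vectors are added modulo $2$, and $\one_N$ denotes the characteristic vector of $N$.

\begin{lemma} \label{lem:first}
Let $1 \le t < n$ and $s = \lfloor t - t^2/n \rfloor + 1$. If $\FF \subseteq \{0,1\}^n$ satisfies $|\FF| \binom{n}{t} \ge 2n\, 2^n$, then there is a set $W$ of size $n-t$ such that at least half of the vectors in $\FF$ have type $(1,W,s)$.
\end{lemma}

\begin{proof}
Consider the pairs $(x,N)$ with $x \in \FF$, $N \subseteq [n]$ and $|N|=t$. Call such a pair \emph{bad} if $x$ does not have type $(1,[n] \setminus N,s)$.

Fix $z \in \{0,1\}^n$, and let $(x_1,N_1),\ldots,(x_L,N_L)$ be the bad pairs with $x_i + \one_{N_i} = z$. For $i \ne j$, the set $N_i \bigtriangleup N_j$ is a petal of $x_i$. Hence $|N_j \setminus N_i| \ge s+1$, which gives $|N_i \cap N_j| \le t^2/n - 1$. Applying the Cauchy--Schwarz inequality to the numbers of sets $N_i$ containing each coordinate, we get
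\[ \frac{L^2t^2}{n} \le \sum_{i,j} |N_i \cap N_j| \le Lt + L(L-1)\Bigl(\frac{t^2}{n} - 1\Bigr). \]
It follows that $L \le t+1 \le n$. Thus there are at most $n2^n$ bad pairs, which is at most half of all the pairs. So some $N$ forms a bad pair with at most half of the vectors in $\FF$, and we take $W = [n] \setminus N$.
\end{proof}

Now let $\FF \subseteq \{0,1\}^n$ contain no focal family of size $4$. Put $p=0.071$, $w=1-p$ and $t=\lfloor pn \rfloor$. If the hypothesis of Lemma~\ref{lem:first} fails, then
\[ \tfrac1n \log|\FF| \le 1-h(p)+o(1) = 0.6303\ldots+o(1). \]
Otherwise we apply Lemma~\ref{lem:erase} to the vectors given by Lemma~\ref{lem:first}, with $j=1$, $\ell=2$, $m=n-t$ and $u=\lfloor (m-s)/2 \rfloor$. Up to bounded errors we have $m=wn$, $m-s=w^2n$ and $u=w^2n/2$. Therefore
\[ \tfrac1n \log|\FF| \le 1-\frac{w^2}{2} + w\,h\Bigl(\frac w2\Bigr) - w^2 + o(1) = 0.6310\ldots+o(1). \]
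In both cases $|\FF| \le 2^{0.632n}$ for large $n$.

\paragraph{The lower bound.}
We sample from a power of a short code, as K\"orner and Marton~\cite{KM} did for perfect hashing. Let $E=\{000,011,101,110\}$. Call an ordered quadruple of words of $E$ \emph{split} if some coordinate contains two zeros and two ones. Adding the same word of $E$ to all four words preserves this property.

Let $a,b,c,d$ be the words of $E$ in any order. The quadruple $(a,b,c,d)$ is split by every coordinate, and $(a,a,b,b)$ is split wherever $a$ and $b$ differ. The quadruple $(a,a,b,c)$ is split as well: we may assume $a=000$, and then $b$ and $c$ have a common entry $1$. So in an unsplit quadruple at least three words coincide, which leaves $4+4\cdot 4\cdot 3=52$ possibilities.

Let $m=\lfloor n/3 \rfloor$ and regard $E^m$ as a subset of $\{0,1\}^n$, padding with zeros. A near-sunflower of size $4$ is unsplit in each of the $m$ blocks, so $E^m$ contains at most $52^m$ of them. Keep each vector of $E^m$ independently with probability $\pi=\frac12 \cdot 13^{-m/3}$, and then delete one vector from each surviving near-sunflower. The expected number of remaining vectors is at least
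\[ 4^m\pi - 52^m\pi^4 = \frac{7}{16}\Bigl(\frac{64}{13}\Bigr)^{m/3}. \]
Since $\frac19\log\frac{64}{13} = 0.2555\ldots$, this completes the proof of part~(a). \hfill$\square$

\section{Focal families over a fixed alphabet} \label{sec:q}

Let $g^{q\dff}_r(n)$ be the largest cardinality of a subset of $[q]^n$ with no focal family of size $r$. The bound in~\cite{AH} is $O(q^{\frac{r-2}{r-1}n})$. We show that this exponent is not attained for any fixed $q$. The case $q=2$ is Theorem~\ref{thm:main}(b).

\begin{theorem} \label{thm:q}
For fixed $q \ge 2$ and $r \ge 4$ we have $g^{q\dff}_r(n) = O\bigl(q^{(\frac{r-2}{r-1} - q^{-2r})n}\bigr)$.
\end{theorem}

\begin{proof}
Identify the alphabet with $\mathbb{Z}_q$, and let $\FF \subseteq \mathbb{Z}_q^n$ contain no focal family of size $r$. Put
\[ \ell=r-2, \qquad \alpha=\frac{\ell}{\ell+1}, \qquad t=\lfloor q^{-2r}n \rfloor, \qquad u=\Bigl\lceil \frac{n}{\ell+1} \Bigr\rceil+2t, \qquad m=\ell u+2t. \]
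For large $n$ we have $n/2 \le m \le \alpha n+\ell+(2r-2)t \le n$. Fix a set $W_0$ of $m$ coordinates.

Suppose first that $|\FF|\binom{m}{t} < 2q^m$. As $\binom{m}{t} \ge (m/t)^t \ge q^{(2r-1)t}$, we get $|\FF| \le 2q^{\alpha n+\ell-t}$, as required.

Suppose now that $|\FF|\binom{m}{t} \ge 2q^m$. Map each pair $(x,N)$, where $x \in \FF$ and $N$ is a $t$-element subset of $W_0$, to the projection of $x+\one_N$ on $W_0$. At most $q^m$ pairs share their image with no other pair. Hence there is an $N$ such that, for at least half of the vectors $x \in \FF$, the pair $(x,N)$ has the same image as another pair $(y,N')$. Necessarily $y \ne x$, and the corresponding petal of $x$ meets $W_0$ only within $N \cup N'$. So these vectors have type $(1,W_0 \setminus N,t)$. Since $|W_0 \setminus N| = \ell u+t$, Lemma~\ref{lem:erase} gives
\[ \frac{|\FF|}{2} \le \ell\, q^{n-u}\, \frac{\binom{\ell u+t}{u}}{\binom{\ell u}{u}} = \ell\, q^{n-u} \prod_{i=1}^{t} \frac{\ell u+i}{(\ell-1)u+i} \le \ell\, q^{\alpha n-2t}\, 2^t \le \ell\, q^{\alpha n-t}. \]
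The bound of $2$ on each factor in the product uses $\ell \ge 2$, that is, $r \ge 4$.
\end{proof}

\section{Improved upper bound for large $r$} \label{sec:large}

To prove Theorem~\ref{thm:main}(c) we find many short petals before applying Lemma~\ref{lem:erase}. Each new petal must avoid the earlier ones. For this we use the theorem of Bollob\'as~\cite{Bol}: if $|N_i|=t$ and $|S_i|=s$ for $1 \le i \le L$, and $N_i \cap S_j=\emptyset$ exactly when $i=j$, then $L \le \binom{s+t}{t}$.

\begin{lemma} \label{lem:step}
Let $\FF \subseteq \{0,1\}^n$, let $|W|=v+s$, and let $\GG \subseteq \FF$ consist of vectors of type $(j,W,s)$. Suppose that $1 \le t \le v/2$, that $0 \le t' \le s$, and that
\begin{equation} \label{eq:step}
|\GG| \binom{v}{t} \ge 2^{n+1} \binom{s+t}{t}.
\end{equation}
Then there is a set $W' \subseteq W$ of size $|W|-t-t'$ such that the number of vectors in $\GG$ of type $(j+1,W',s-t'+t)$ is at least
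\[ \frac{|\GG|}{2} \binom{v}{t}\binom{s}{t'} \Big/ \binom{v+s}{t+t'}. \]
\end{lemma}

\begin{proof}
For each $x \in \GG$, fix $j$ petals as in the definition of its type, and an $s$-element set $S(x) \subseteq W$ containing all their elements in $W$. Consider the $|\GG|\binom{v}{t}$ pairs $(x,N)$ in which $x \in \GG$ and $N$ is a $t$-element subset of $W \setminus S(x)$. Call $(x,N)$ \emph{good} if there is another such pair $(y,N')$ with
\[ y+\one_{N'} = x+\one_N \qquad \text{and} \qquad N' \cap S(x)=\emptyset. \]
In that case $N \bigtriangleup N' \subseteq W \setminus S(x)$ is a petal of $x$ disjoint from the $j$ given ones.

For a fixed value of $x+\one_N$, the set pairs $(N,S(x))$ arising from pairs that are not good satisfy the hypothesis of Bollob\'as's theorem. So at most $2^n\binom{s+t}{t}$ pairs are not good, and by \eqref{eq:step} at least half of the pairs are good.

Say that a set $M \subseteq W$ of size $t+t'$ \emph{serves} $x$ if $|M \cap S(x)|=t'$ and the pair $(x,M \setminus S(x))$ is good. The $j+1$ petals of $x$ then meet $W \setminus M$ only within $(S(x) \setminus M) \cup N'$, a set of size at most $s-t'+t$. Each good pair $(x,N)$ gives $\binom{s}{t'}$ sets $M$ serving $x$, and different sets $N$ give different sets $M$. By averaging, some $M$ serves at least the stated number of vectors, and we take $W'=W \setminus M$.
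\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $T=\ln\frac{10}{9}$ and
\[ g(\theta)=e^{-2\theta}\ln\frac{1}{e^{\theta}-1}. \]
This function is positive and decreasing on $(0,\ln 2)$. The substitution $a=e^{-\theta}$ gives
\[ \int_0^T g(\theta)\,d\theta = \int_{0.9}^1 a\ln\frac{a}{1-a}\,da = 0.3114\ldots. \]
Put $\beta=0.81\ln 1.8=0.4761\ldots$, and fix $0<\eta<0.1$ so small that
\begin{equation} \label{eq:eta}
\frac{1}{1+\eta}\int_0^T g(\theta+\eta)\,d\theta+(1-\eta)\beta > 0.786.
\end{equation}
We claim that if $\varepsilon>0$ is small enough and $n$ is large in terms of $\varepsilon$, then in every $\FF \subseteq \{0,1\}^n$ with $|\FF| \ge 2^ne^{-\varepsilon n}$, some vector has at least $0.785/\varepsilon$ pairwise disjoint petals. Taking $\varepsilon=0.785/r$ then proves the theorem, because $0.785/\ln 2>1.13$.

We first choose the step sizes. Starting from $\theta_0=0$, define
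\[ \tau_j=\frac{(1+\eta)\varepsilon}{g(\theta_j+\eta)}, \qquad \theta_{j+1}=\theta_j+\tau_j, \]
and stop at the first index $J$ with $\theta_J \ge T$. Since $g$ is decreasing,
\begin{equation} \label{eq:J}
(1+\eta)\varepsilon J=\sum_{j<J}\tau_j\, g(\theta_j+\eta) \ge \int_0^T g(\theta+\eta)\,d\theta.
\end{equation}
Let $\mu_j=\prod_{i<j}(1-\tau_i)$ and $\nu_j=\prod_{i<j}(1-2\tau_i)$. Uniformly in $j$ we have $\tau_j=O(\varepsilon)$, and hence
\[ \mu_j=e^{-\theta_j}+O(\varepsilon), \qquad \nu_j=e^{-2\theta_j}+O(\varepsilon), \qquad \theta_J=T+O(\varepsilon). \]
For small $\varepsilon$ and $j<J$ it follows that $\nu_j \ge e^{-2(\theta_j+\eta)}$ and $\mu_j/\nu_j-1+\tau_j \le e^{\theta_j+\eta}-1<1$. Therefore
\begin{equation} \label{eq:gain}
\tau_j\nu_j\ln\frac{\nu_j}{\mu_j-\nu_j+\tau_j\nu_j} \ge \tau_j\, g(\theta_j+\eta) = (1+\eta)\varepsilon.
\end{equation}

Now keep $\varepsilon$ fixed and let $n \to \infty$. We show by induction on $j \le J$ that at least $2^ne^{-\varepsilon n-o(n)}$ vectors of $\FF$ have a common type $(j,W_j,s_j)$, where
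\[ |W_j|=\mu_jn+O(1), \qquad v_j:=|W_j|-s_j=\nu_jn+O(1). \]
For $j=0$ take $W_0=[n]$ and $s_0=0$. Given the assertion for some $j<J$, put $t=\lfloor \tau_jv_j \rfloor$ and $t'=\lfloor \tau_js_j \rfloor$. Then $v_j \ge s_j+t$, so \eqref{eq:gain} yields
\[ \binom{v_j}{t}\Big/\binom{s_j+t}{t} \ge \Bigl(\frac{v_j}{s_j+t}\Bigr)^t \ge e^{(1+\eta)\varepsilon n-o(n)}. \]
Thus \eqref{eq:step} holds, and Lemma~\ref{lem:step} applies. It gives $|W_{j+1}|=|W_j|-t-t'$ and $v_{j+1}=v_j-2t$, which have the required form. The number of vectors drops by a factor of only $2^{o(n)}$, because both $\binom{v_j}{t}\binom{s_j}{t'}$ and $\binom{v_j+s_j}{t+t'}$ equal $2^{h(\tau_j)(v_j+s_j)+o(n)}$. This completes the induction.

Finally, let $\ell=\lfloor (1-\eta)\beta/\varepsilon \rfloor$ and $u=\lfloor v_J/\ell \rfloor$. For large $n$ we have $u=(0.81+O(\varepsilon))n/\ell$ and
\[ \binom{|W_J|}{u}\Big/\binom{v_J}{u} \le \Bigl(\frac{|W_J|}{v_J-u}\Bigr)^u = \Bigl(\frac{10}{9}+O(\varepsilon)\Bigr)^u. \]
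If no vector had $J+\ell$ pairwise disjoint petals, Lemma~\ref{lem:erase} would give
\[ e^{-\varepsilon n-o(n)} \le \ell \Bigl(\frac{5}{9}+O(\varepsilon)\Bigr)^u = \ell\, e^{-(\beta+O(\varepsilon))n/\ell}. \]
This implies $\varepsilon\ell \ge \beta-O(\varepsilon)$, which contradicts $\varepsilon\ell \le (1-\eta)\beta$ when $\varepsilon$ is small. So some vector has $J+\ell$ pairwise disjoint petals. By \eqref{eq:eta} and \eqref{eq:J}, we have $J+\ell \ge 0.786/\varepsilon-1 \ge 0.785/\varepsilon$, as claimed.
\end{proof}

\section{Comparison with sunflowers} \label{sec:sunflowers}

Let $g_r(n)$ be the largest cardinality of a family of subsets of $[n]$ with no sunflower of size $r$. Clearly $g^{\ns}_r(n) \le g_r(n)$, and it is natural to ask whether the two growth rates differ. Deuber, Erd\H{o}s, Gunderson, Kostochka and Meyer~\cite{DEGKM} constructed sunflower-free families of size $(2-O(\frac{\log\log r}{r}))^n$. For our comparison we need a lower bound with no $\log\log r$ factor and with a good constant. We refine the familiar device of prescribing the number of elements in each block, by prescribing only residues along a binary tree of blocks.

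\begin{proposition} \label{prop:sunflower}
Let $0<\eta<1$. For every sufficiently large $r$ and all $n \ge n_0(r)$ we have $g_r(n) \ge 2^{(1-\frac{1+\eta}{r})n}$.
\end{proposition}

\begin{proof}
Let $w=\lceil 2r/(1+\eta/2) \rceil$, and take $B=\lfloor n/w \rfloor$ disjoint blocks of size $w$ in $[n]$. Consider the subsets of their union that miss at most $r-2$ elements of each block. By the law of large numbers, for large $r$ a random subset of a block has this property with probability at least $2^{-\eta/4}$. So there are at least $2^{(w-\eta/4)B}$ such sets.

For $0 \le i \le \lceil \log B \rceil$, cut the list of blocks into consecutive runs of $2^i$ blocks, the last run possibly being shorter. Call the union of a run a \emph{group} of level $i$. There is a single group at the top level. Each group $I$ of level $i \ge 1$ consists of one or two groups of level $i-1$, the first of which we denote by $I'$.

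The \emph{signature} of a set $A$ records $|A|$, together with $|A \cap I'|$ modulo $2^i$ for each group $I$ of each level $i \ge 1$. The number of signatures is at most
\[ (n+1)\prod_{i=1}^{\lceil \log B \rceil} 2^{i\lceil B/2^i \rceil} \le 2^{2B+o(n)}. \]
So some family $\FF$ of our sets, all with the same signature, has size at least $2^{n-(2+\eta/4)n/w-o(n)}$. As $(2+\eta/4)/w<(1+\eta)/r$, this is large enough.

Suppose that $A_1,\ldots,A_r \in \FF$ form a sunflower with common intersection $K$, and let $P_j=A_j \setminus K$. Call a group $I$ \emph{balanced} if all the sets $P_j \cap I$ have the same size $t(I)$. The top group is balanced. If $I$ is balanced of level $i$, then $P_1,\ldots,P_{r-1}$ are pairwise disjoint and avoid $A_r$, so $(r-1)t(I) \le (r-2)2^i$ and hence $t(I)<2^i$. When $i \ge 1$, the numbers $|P_j \cap I'|$ are therefore less than $2^i$. They are also congruent modulo $2^i$, so they are equal. Thus the groups of level $i-1$ within $I$ are balanced too.

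By induction every block $I$ is balanced, with $t(I)<2^0=1$. So all the sets $P_j$ are empty, contradicting the distinctness of $A_1,\ldots,A_r$.
\end{proof}

\begin{corollary}
For $r=4$, and for every sufficiently large $r$, the ratio $g^{\ns}_r(n)/g_r(n)$ is exponentially small in $n$.
\end{corollary}

\begin{proof}
For large $r$, combine Theorem~\ref{thm:main}(c) with Proposition~\ref{prop:sunflower} for $\eta=0.1$. For $r=4$, take all sets consisting of exactly three elements from each of $\lfloor n/5 \rfloor$ disjoint blocks of size five. In a sunflower of size $4$ every block $I$ would be balanced with $3t(I) \le 2$, so there is no such sunflower. Hence $g_4(n) \ge 10^{\lfloor n/5 \rfloor}$. Since $\frac15\log 10>0.66$, the claim follows from Theorem~\ref{thm:main}(a).
\end{proof}

\section{A bound in terms of the set size} \label{sec:k}

Alon and Holzman also considered families of $k$-element sets, on an arbitrary ground set, in which $A \bigtriangleup B$ meets $C \bigtriangleup D$ for every four distinct members. This condition, studied earlier on a fixed ground set by K\"orner and Simonyi~\cite{KS}, excludes near-sunflowers of size $4$. The bound obtained in~\cite{AH} is $2.148^k$. An entropy argument brings the base below $2$.

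\begin{theorem} \label{thm:k}
If $k$ is large, then among any more than $1.93^k$ sets of size $k$ there are four distinct sets $A,B,C,D$ with $(A \bigtriangleup B) \cap (C \bigtriangleup D)=\emptyset$.
\end{theorem}

\begin{proof}
Let $\FF$ be a family of $k$-element sets with no such quadruple. We may assume that $|\FF| \ge 2^{k/2}$. Let $p_i$ be the fraction of its members containing the element $i$, so that $\sum_i p_i=k$.

For distinct $A,B \in \FF$, the other members have pairwise distinct intersections with $A \bigtriangleup B$. So the intersection of a uniformly random member with $A \bigtriangleup B$ has entropy at least $\log(|\FF|/3)$. By subadditivity of entropy,
\begin{equation} \label{eq:entropy}
\sum_{i \in A \bigtriangleup B} h(p_i) \ge \log|\FF|-2.
\end{equation}

Let $S$ consist of $L=\lfloor \log(|\FF|/k) \rfloor$ elements with the largest values of $p_i$, and let $p^*>0$ be the least of these values. Choose $A \in \FF$ uniformly, and then choose $B$ uniformly among the members with $B \cap S=A \cap S$. The probability that $A=B$ is at most $2^L/|\FF| \le 1/k$.

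No element of $S$ lies in $A \bigtriangleup B$. Given $A \cap S$, the sets $A$ and $B$ are independent and identically distributed. By concavity, an element $i \notin S$ therefore lies in $A \bigtriangleup B$ with probability at most $2p_i(1-p_i)$. Write $f(p)=2(1-p)h(p)$, and let $p_0$ maximize $f$ on $[0,p^*]$. Taking expectations in \eqref{eq:entropy}, we obtain
\[ \Bigl(1-\frac1k\Bigr)(\log|\FF|-2) \le \sum_{i \notin S} p_if(p_i) \le f(p_0)(k-p^*L) \le f(p_0)(k-p_0L). \]
As $L=(1-o(1))\log|\FF|$, this gives $\psi(p_0)\log|\FF| \le (1+o(1))k$, where $\psi(p)=p+1/f(p)$.

The function $f$ is a product of positive concave functions on $(0,1)$, so $1/f$ is log-convex and $\psi$ is convex. To four decimal places, the values of $\psi$ at $0.21$, $0.22$ and $0.23$ are $1.0636$, $1.0633$ and $1.0646$. By convexity, $\psi>1.06$ throughout $(0,1)$. Since $2^{1/1.06}<1.93$, the theorem follows.
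\end{proof}

\end{document}
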